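\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uw}{\underline{w}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Counting points on generic character varieties without characters}
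\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giannini, Kamgarpour, Nam and Whitbread proved that generic character varieties with strongly regular monodromy in a reductive group become polynomial count over a finite extension, and they expressed the polynomial as a sum over endoscopy groups. We give a short proof which does not use the characters of the finite reductive group. The count follows from the Bruhat decomposition, Lang's theorem and the Smith normal form. It holds for any centre and in any characteristic, and takes the form of a positive sum over walks in the Weyl group. When the centre is connected, regrouping the walks gives the endoscopic formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Since the work of Hausel, Letellier and Rodriguez-Villegas on $\GL_n$ \cite{HRV08,HLRV11}, the usual way to count points on a character variety has been to evaluate Frobenius's sum over the irreducible characters of $G(\Fq)$. Giannini, Kamgarpour, Nam and Whitbread \cite{GKNW} did this for a split reductive group $G$ with connected centre, in very good characteristic, with generic strongly regular classes at the punctures. Their proof uses a character formula of Deligne and Lusztig \cite{DL76}, the parametrisation of the principal series, and the formula for its degrees in terms of endoscopy groups. To pass from the quotient stack to the variety, it also uses Herpel's theorem on smooth centralisers and point counts on Deligne--Mumford stacks.

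The proof below needs none of these results. Let $U$ be the unipotent radical of a Borel subgroup containing the split maximal torus $T$. If $S\in T$ is strongly regular, then every element of $SU$ is conjugate to $S$. This lets us average the defining equation of the variety over $U$. A $2\times2$ matrix identity then breaks the averaged equation into monomial equations in a torus, indexed by a finite set which does not depend on $q$. Counting their solutions proves polynomiality. The endoscopic formula is obtained afterwards, by an argument involving only the root datum.

The earlier work closest to our method is Mellit's cell decomposition for $\GL_n$ \cite{Mellit}, refined in \cite{Su23} and extended to complex reductive groups by de~Amorin and by Su; see \cite[\S1.4 and \S5]{Su26}. Inserting a unipotent factor at a puncture, indexing by walks, and discarding degenerate walks by genericity are ideas of Mellit. Those papers construct strata and their quotients in order to control cohomology. Our observation is that, for a point count, two identities in the group algebra (Lemma~\ref{l:average}) can replace that geometry. The computation takes place in the Yokonuma--Hecke algebra, which Hausel, Mereb and Wong \cite{HMW19} applied, through its characters, to wild character varieties for $\GL_n$. The Hecke algebra trace in \S\ref{s:supported} was evaluated by Fock, Tatitscheff and Thomas \cite{FTT}. No result of these papers is assumed here.

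\subsection{Generic character varieties}\label{s:main}

Fix $g\geq0$ and $n\geq1$. Let $k=\overline{\Fq}$ have characteristic $p$. Throughout, $G$ is a split connected reductive $\Fq$-group, $T$ is a split maximal torus, and $Z$ is the centre. For conjugacy classes $C_1,\ldots,C_n$ of $G$, put
\[
R:=\Big\{(a_1,b_1,\ldots,a_g,b_g,c_1,\ldots,c_n)\in G^{2g}\times\prod_{i=1}^nC_i\ \Big|\ \prod_{i=1}^g[a_i,b_i]\prod_{i=1}^nc_i=1\Big\},
\]
where $[a,b]=aba^{-1}b^{-1}$, and let $X:=R/\!\!/G$.

\begin{ass}\label{a:main}
The following conditions are always in force.
\begin{itemize}
\item $C_i$ is the class of an element $S_i\in T(\Fq)$ with $C_G(S_i)=T$.
\item $S_1\cdots S_n\in[G,G]$ and $2g+n\geq3$.
\item The classes are \emph{generic}: no proper parabolic subgroup $P$ contains elements $c_i\in C_i$ with $c_1\cdots c_n\in[P,P]$.
\end{itemize}
\end{ass}

These are the hypotheses of \cite{GKNW}, without the conditions on $Z$ and $p$.

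\subsubsection{} Let $\Phi\supseteq\Phi^+$ be the roots and a choice of positive roots, $W$ the Weyl group, and $\Lambda$ the cocharacter lattice of $T$. Set
\[
\kappa:=2g-2+n,\qquad \epsilon:=(2g-2)\dim T+2\dim Z,\qquad z:=t^{1/2}-t^{-1/2}.
\]
Let $M$ be a sublattice of the coroot lattice $\bZ\check\Phi$. If $M$ has finite index in $\bZ\check\Phi$, let $d(M)$ be the prime-to-$p$ part of the order of the torsion subgroup of $\Lambda/M$. Otherwise let $d(M):=0$. In \S\ref{s:walks} we define a finite set of \emph{walks} in $W$. Each walk $\omega$ has a number of folds $|\omega|$ and a lattice $\Lambda_\omega\subseteq\bZ\check\Phi$.

\subsubsection{} For $\theta$ in the dual torus $\check T=\Hom(\Lambda,k^\times)$, put $\Phi_\theta:=\{\alpha\in\Phi\mid\theta(\check\alpha)=1\}$. These \emph{endoscopy subsystems} form a finite poset $\cE$ under inclusion, with M\"obius function $\mu$. For $\Psi\in\cE$, with Weyl group $W(\Psi)$, and $\rho\in\Irr W(\Psi)$, define
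\[
\nu(\Psi):=\sum_{\Psi'\in\cE,\ \Psi'\supseteq\Psi}\mu(\Psi,\Psi')\,d(\bZ\check\Psi'),
\qquad
m_{\Psi,\rho}(t):=t^{|\Phi^+|}(t-1)^{\dim T}\,\frac{P_\Psi(t)}{D_\rho(t)}.
\]
Here $P_\Psi$ is the Poincar\'e polynomial of $W(\Psi)$ and $D_\rho$ is the generic degree of $\rho$ (\S\ref{s:Hecke}).

\begin{thm}\label{t:main}
\begin{enumerate}
\item[(a)] The sum over walks
\begin{equation}\label{eq:walkFormula}
f_X(t):=t^{\kappa|\Phi^+|}(t-1)^{\epsilon}\sum_\omega d(\Lambda_\omega)\,z^{|\omega|}
\end{equation}
belongs to $\bZ[t]$, and there is an integer $r\geq1$ such that $|X(\mathbb F_{q^{rm}})|=f_X(q^{rm})$ for all $m\geq1$.
\item[(b)] If $Z$ is connected, then
\begin{equation}\label{eq:endoFormula}
f_X(t)=\frac{|W|^{n-1}(t-1)^{2\dim Z}}{(t-1)^{n\dim T}}
\sum_{\Psi\in\cE}\ \sum_{\rho\in\Irr W(\Psi)}
\frac{\nu(\Psi)\dim(\rho)^n\,m_{\Psi,\rho}(t)^{2g-2+n}}{|W(\Psi)|^{n-1}}.
\end{equation}
\end{enumerate}
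\end{thm}

For connected $Z$ and very good $p$, this gives the main theorem of \cite{GKNW} (Theorem~2 there), including its explicit formula. The properties of $f_X$ behind \cite[Corollary~3]{GKNW} can be read off from \eqref{eq:walkFormula}.

\begin{cor}\label{c:main}
Let $\delta:=2\kappa|\Phi^+|+\epsilon$, and let $\check G$ be the dual group over $k$.
\begin{enumerate}
\item[(a)] $t^{-\delta/2}f_X(t)$ is a polynomial in $t-2+t^{-1}$ with non-negative integer coefficients. In particular, $t^\delta f_X(t^{-1})=f_X(t)$.
\item[(b)] The leading term of $f_X$ is $|\pi_0(Z(\check G))|\,t^\delta$.
\item[(c)] If $\epsilon>0$, then $f_X(1)=0$.
\end{enumerate}
\end{cor}

\begin{rem}
\begin{enumerate}
\item[(i)] In the notation of \cite[\S4]{GKNW}, $\Psi$ is the root system of a standard endoscopy group $L$, and $D_\rho=\tilde\rho(1)$. Since $Z(\check L)=\Hom(\Lambda/\bZ\check\Psi,k^\times)$, the number $d(\bZ\check\Psi)$ is $|\pi_0(Z(\check L))|$ for isolated $L$ and $0$ otherwise. So $\nu(\Psi)=\nu(L)$ and $m_{\Psi,\rho}=m_{[L,\rho]}$. Collecting $W$-conjugate subsystems produces the factor $|[L]|$ found there. The final formula in \S4.6 of the arXiv version omits $\nu(L)$. This is a misprint: the factor is present in the preceding line and in the tables.
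\item[(ii)] Part (a) confirms the expectation of \cite[Remark~5(ii)]{GKNW} that the centre need not be connected.
\item[(iii)] A separate theorem of \cite{GKNW} concerns additive character varieties. We do not treat those.
\end{enumerate}
\end{rem}

\subsection{Structure of the text}
Section~\ref{s:prelim} defines walks and lists the textbook facts we need. Theorem~\ref{t:main}(a) is proved in \S\S\ref{s:generic}--\ref{s:count}, Theorem~\ref{t:main}(b) in \S\ref{s:endo}, and Corollary~\ref{c:main} in \S\ref{s:implications}. Two examples close the paper.

\section{Recollections on root systems and reductive groups}\label{s:prelim}

\subsection{Root systems}
Products over a set of indices are taken in increasing order. We write $\ell$ for the length function of $W$, and identify $W$ with the set of Weyl chambers.

\subsubsection{Galleries}
A word $s_{\alpha_1},\ldots,s_{\alpha_l}$ in the simple reflections determines a \emph{gallery} of chambers $u_j=s_{\alpha_1}\cdots s_{\alpha_j}$, $0\leq j\leq l$. Its $j$th root is $\beta_j:=u_{j-1}(\alpha_j)$, the unique root which is positive on $u_{j-1}$ and negative on $u_j$. A segment of the word is reduced exactly when that part of the gallery crosses no wall twice. Call $J\subseteq\{1,\ldots,l\}$ \emph{distinguished} if
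\begin{equation}\label{eq:dist}
\Big(\prod_{i\in J,\ i<j}s_{\beta_i}\Big)(\beta_j)<0\qquad\text{for all }j\in J.
\end{equation}
The elements of $J$ are called \emph{folds}. Note that $(\prod_{i\in J,\,i<j}s_{\beta_i})\,u_{j-1}=\prod_{i\notin J,\,i<j}s_{\alpha_i}$, so omitting the letters in $J$ gives a distinguished subexpression in the sense of Deodhar \cite{Deodhar}.

\subsubsection{Walks}\label{s:walks}
Fix a reduced word for each element of $W$. To a tuple
\[
\uw=(x_1,y_1,\ldots,x_g,y_g,w_1,\ldots,w_{n-1})\in W^{2g+n-1}
\]
attach the gallery obtained by concatenating the reduced words of
\begin{equation}\label{eq:word}
x_1,\,y_1,\,x_1^{-1},\,y_1^{-1},\ \ldots,\ x_g,\,y_g,\,x_g^{-1},\,y_g^{-1},\ w_1,\,w_1^{-1},\ \ldots,\ w_{n-1},\,w_{n-1}^{-1}.
\end{equation}

\begin{defe}
A \emph{walk} is a pair $\omega=(\uw,J)$, where $J$ is distinguished for the gallery of $\uw$ and
\begin{equation}\label{eq:closed}
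\prod_{j\in J}s_{\beta_j}\prod_{i=1}^g[x_i,y_i]=1.
\end{equation}
We put $|\omega|:=|J|$ and
\[
\Lambda_\omega:=\sum_{j\in J}\bZ\check\beta_j+\sum_{i=1}^g\big((x_i-1)\Lambda+(y_i-1)\Lambda\big)\subseteq\bZ\check\Phi.
\]
\end{defe}

Taking determinants in \eqref{eq:closed} shows that $|\omega|$ is even.

\subsubsection{Generic degrees}\label{s:Hecke}
This paragraph is needed only for Theorem~\ref{t:main}(b). Let $\Psi$ be a root system with a choice of positive roots. Its generic Hecke algebra $\cH_\Psi$, over an algebraic closure of $\bQ(t^{1/2})$, has a basis $H_w$, $w\in W(\Psi)$, with $H_1=1$ and, for $\alpha$ simple,
\[
H_wH_{s_\alpha}=\begin{cases}H_{ws_\alpha}&\text{if }w(\alpha)>0,\\ H_{ws_\alpha}+zH_w&\text{if }w(\alpha)<0.\end{cases}
\]
By induction on $l$, for any gallery of $\Psi$ we get
\begin{equation}\label{eq:Hecke}
H_{s_{\alpha_1}}\cdots H_{s_{\alpha_l}}=\sum_{J\text{ distinguished}}z^{|J|}\,H_{(\prod_{j\in J}s_{\beta_j})u_l}.
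\end{equation}
Let $\tau$ be the coefficient of $H_1$. We use two standard facts \cite[\S7.2 and \S8.1]{GP00}. First, $\tau(H_xH_{y^{-1}})$ is $1$ if $x=y$ and $0$ otherwise. Second, $\cH_\Psi$ is a product of matrix algebras of sizes $\dim(\rho)$, $\rho\in\Irr W(\Psi)$, and on the factor $\rho$ the form $\tau$ is the matrix trace divided by a non-zero scalar $\gamma_\rho$. The \emph{generic degree} is by definition $D_\rho:=P_\Psi/\gamma_\rho$. Its value at $q$ is the degree of the corresponding unipotent principal series character \cite[\S8.4]{GP00}; this serves only to match our notation with that of \cite{GKNW}.

\subsection{Reductive groups}
Our reference is \cite{Springer}. We identify varieties with their $k$-points and write $F$ for the Frobenius map. Let $U$ be the unipotent subgroup determined by $\Phi^+$, and let $N:=N_G(T)$. Choose lifts $\dot w\in N^F$ of the elements $w\in W$. An element of $N$ acts on roots, and has a length, through its image in $W$.

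\subsubsection{Lang's theorem}
For a connected $\Fq$-group $H$, the map $h\mapsto h^{-1}F(h)$ is onto, so each of its fibres has $|H^F|$ elements. As usual, it follows that $|(G/Z^\circ)^F|=|G^F|/(q-1)^{\dim Z}$ and, since $C_G(S_i)=T$ is connected, that $C_i^F$ is a single $G^F$-class.

\subsubsection{Bruhat decomposition}
We have $|U^F|=q^{|\Phi^+|}$ and
\begin{equation}\label{eq:Bruhat}
G^F=\bigsqcup_{a\in N^F}U^FaU^F,\qquad |U^FaU^F|=q^{\ell(a)}|U^F|.
\end{equation}

\subsubsection{Rank one}
For each root $\beta$, fix a root homomorphism $\SL_2\to G$ over $\Fq$. Let $u_\beta(\xi)\in U_\beta$ and $\dot s_\beta(\xi)\in N$ be the images of $\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&\xi\\-1/\xi&0\end{smallmatrix}\right)$. Then $\dot s_\beta(\xi)=\check\beta(\xi)\dot s_\beta(1)$ lifts $s_\beta$. The identity
\[
\begin{pmatrix}1&\xi\\0&1\end{pmatrix}
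=\begin{pmatrix}1&0\\1/\xi&1\end{pmatrix}
\begin{pmatrix}0&\xi\\-1/\xi&0\end{pmatrix}
\begin{pmatrix}1&0\\1/\xi&1\end{pmatrix}
\]
shows that
\begin{equation}\label{eq:SL2}
u_\beta(\xi)\in U_{-\beta}^F\,\dot s_\beta(\xi)\,U_{-\beta}^F\qquad(\xi\in\Fq^\times).
\end{equation}

\section{Generic character varieties}\label{s:generic}

The centraliser of a non-central torus lies in a proper parabolic subgroup. Genericity therefore has the following consequence, which is all that we use of it:
\begin{itemize}
\item[$(*)$] If $L$ is the centraliser of a torus and there are $c_i\in L\cap C_i$ with $c_1\cdots c_n\in[L,L]$, then $L=G$.
\end{itemize}

\begin{lem}\label{l:orbits}
We have $|X^F|=(q-1)^{\dim Z}\,|R^F|/|G^F|$.
\end{lem}

\begin{proof}
Let $x=(a_1,\ldots,c_n)\in R$. Its stabiliser lies in the torus $C_G(c_1)$, so the identity component of the stabiliser is a torus. The centraliser $L$ of this torus contains all entries of $x$, whence $c_1\cdots c_n\in[L,L]$ and $L=G$ by $(*)$. Thus $\bar G:=G/Z^\circ$ acts on $R$ with finite stabilisers. All orbits then have the same dimension, so all are closed. The points of an affine GIT quotient correspond to the closed orbits \cite[Chapter~1, \S2 and Appendix~1C]{MFK}. Hence $X^F$ is the set of $F$-stable orbits.

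Suppose that the orbit of $x$ is $F$-stable, and let $a$ be the order of the stabiliser of $x$ in $\bar G$. Exactly $a$ elements of $\bar G$ carry $F(x)$ to $x$, and $h\cdot x$ is fixed by $F$ if and only if $h^{-1}F(h)$ is one of them. By Lang's theorem there are $a|\bar G^F|$ such $h$. So every $F$-stable orbit has $|\bar G^F|$ rational points.
\end{proof}

\section{Counting points on character varieties}\label{s:count}

\subsection{Averaging over $U$}
In the group algebra $\bC[G^F]$, consider
\[
e:=\frac1{|U^F|}\sum_{u\in U^F}u,\qquad K:=\sum_{a,b\in G^F}[a,b],\qquad K_i:=\sum_{h\in G^F}hS_ih^{-1}=|T^F|\sum_{c\in C_i^F}c.
\]
The idempotent $e$ commutes with $T^F$, while $K$ and the $K_i$ are central. Let $\tr$ denote $|U^F|$ times the coefficient of the identity. It is a trace, and by the definition of $R$,
\begin{equation}\label{eq:R}
|U^F|\,|T^F|^n\,|R^F|=\tr(K^gK_1\cdots K_n).
\end{equation}

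\begin{lem}\label{l:average}
We have
\[
K_i=\sum_{h\in G^F}h\,S_ie\,h^{-1},\qquad eK=\sum_{a,b\in G^F}a\,e\,b\,e\,a^{-1}e\,b^{-1}.
\]
\end{lem}

\begin{proof}
The $U^F$-conjugates of $S_i$ lie in $S_iU^F$, and there are $|U^F|$ of them because $C_G(S_i)\cap U=1$. So every element of $S_iU^F$ is conjugate to $S_i$. This gives the first identity.

Next let $u,v,w\in U^F$. The successive substitutions $a\mapsto au^{-1}$, $b\mapsto b(vu)^{-1}$ and $a\mapsto wvua$ give
\[
\sum_{a,b}aubva^{-1}wb^{-1}=\sum_{a,b}ab\,vu\,a^{-1}wb^{-1}=\sum_{a,b}aba^{-1}\,wvu\,b^{-1}=wvu\,K.
\]
Averaging over $u,v,w$ gives the second identity.
\end{proof}

\subsubsection{}
For $a\in N^F$ put $A_a:=q^{\ell(a)/2}\,eae$. Then $\tr(A_1)=1$, and $\tr(A_a)=0$ for $a\neq1$. The elements $eae$ and $ea^{-1}e$ depend only on the double coset of $a\in G^F$. Hence Lemma~\ref{l:average} and \eqref{eq:Bruhat} give
\[
eKe=|U^F|^2\sum_{a,b\in N^F}A_aA_bA_{a^{-1}}A_{b^{-1}},\qquad
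eK_ie=|U^F|\,|T^F|\sum_{w\in W}A_{\dot w}A_{S_i}A_{\dot w^{-1}}.
\]
By the first identity of the lemma for $i=n$, and by centrality,
\[
\tr(K^gK_1\cdots K_n)=|G^F|\tr\big((eKe)^g\,(eK_1e)\cdots(eK_{n-1}e)\,A_{S_n}\big).
\]
Together with \eqref{eq:R} and Lemma~\ref{l:orbits}, these formulas yield
\begin{equation}\label{eq:trace}
|X^F|=\frac{q^{\kappa|\Phi^+|}}{(q-1)^{\rk\Phi}}\sum\tr\Big(\prod_{i=1}^gA_{a_i}A_{b_i}A_{a_i^{-1}}A_{b_i^{-1}}\prod_{i=1}^{n-1}\big(A_{\dot w_i}A_{S_i}A_{\dot w_i^{-1}}\big)\cdot A_{S_n}\Big).
\end{equation}
The sum is over $a_i,b_i\in N^F$ and $w_i\in W$, and $\rk\Phi=\dim T-\dim Z$.

\begin{rem}
For a character $\chi$ of $G^F$, the first identity says that $\chi(S_i)=\chi(S_ie)$ is the trace of $S_i$ on the $U^F$-invariants; compare \cite{Casselman} for $p$-adic groups. By Frobenius reciprocity, this is the case of the Deligne--Lusztig formula quoted in \cite[\S4.1]{GKNW}. So that formula is itself elementary, although we have no use for it.
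\end{rem}

\subsection{Multiplying double cosets}
The next lemma iterates Yokonuma's relations \cite{Yokonuma}. Expansions of this kind go back to \cite{Kawanaka,Deodhar}.

\begin{lem}\label{l:product}
Let $h_1,\ldots,h_m\in N^F$, and form a gallery by concatenating reduced words for their images in $W$. Then
\[
A_{h_1}\cdots A_{h_m}=\sum_{J\text{ distinguished}}q^{-|J|/2}\sum_{\xi\in(\Fq^\times)^J}A_{\dot s_J(\xi)\,h_1\cdots h_m},
\qquad \dot s_J(\xi):=\prod_{j\in J}\dot s_{\beta_j}(\xi_j).
\]
\end{lem}

\begin{proof}
Let $v,a,b\in N^F$, where $b$ lifts a simple reflection $s_\alpha$, and put $\beta=a(\alpha)$. We claim that
\begin{equation}\label{eq:step}
A_{va}A_b=
\begin{cases}
A_{vab}&\text{if }v(\beta)>0,\\
A_{vab}+q^{-1/2}\sum_{\xi\in\Fq^\times}A_{v\,\dot s_\beta(\xi)\,ab}&\text{if }v(\beta)<0.
\end{cases}
\end{equation}
Since $U=U_\alpha\,(U\cap bUb^{-1})$ and $aU_\alpha a^{-1}=U_\beta$, we have
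\[
A_{va}A_b=q^{(\ell(va)-1)/2}\sum_{\xi\in\Fq}e\,v\,u_\beta(\xi)\,ab\,e.
\]
If $v(\beta)>0$, then $ev$ absorbs $u_\beta(\xi)$ and $\ell(vab)=\ell(va)+1$, as required. If $v(\beta)<0$, then $\ell(vab)=\ell(va)-1$, so the term $\xi=0$ gives $A_{vab}$. For $\xi\neq0$ apply \eqref{eq:SL2}. The two factors from $U_{-\beta}^F$ are absorbed by $ev$ and $abe$, because $v(-\beta)>0$ and $(ab)^{-1}(-\beta)=\alpha>0$. As $v\dot s_\beta(\xi)ab$ and $va$ have the same image in $W$, the claim follows.

Also $A_aA_h=A_{ah}$ for $h\in T^F$. Write each $h_i$ as a product of lifts of the letters of its reduced word and an element of $T^F$. By the first case of \eqref{eq:step}, $A_{h_i}$ factors in the same way. Now multiply all the factors from left to right using \eqref{eq:step}, with $a$ the product of the factors read so far and $v$ the product of the $\dot s_{\beta_j}(\xi_j)$ inserted so far. The condition for an insertion is exactly \eqref{eq:dist}.
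\end{proof}

\subsubsection{}
For a walk $\omega=(\uw,J)$, let $V_\omega$ be the $\Fq$-variety of solutions of
\begin{equation}\label{eq:V}
\dot s_J(\xi)\,\prod_{i=1}^g[a_i,b_i]\;w_1(S_1)\cdots w_{n-1}(S_{n-1})\,S_n=1,
\end{equation}
in the unknowns $\xi\in\Gm^J$, $a_i\in T\dot x_i$ and $b_i\in T\dot y_i$. Expand \eqref{eq:trace} by Lemma~\ref{l:product}. A resulting element $A_a$ has trace $1$ if \eqref{eq:V} holds and trace $0$ otherwise, and \eqref{eq:V} implies \eqref{eq:closed}. We obtain:

\begin{prop}\label{p:count}
With the sum taken over all walks,
\[
|X(\Fq)|=\frac{q^{\kappa|\Phi^+|}}{(q-1)^{\rk\Phi}}\sum_\omega q^{-|\omega|/2}\,|V_\omega(\Fq)|.
\]
The same holds over every finite extension of $\Fq$, with the same varieties $V_\omega$.
\end{prop}

\subsection{An equation in the torus}

\begin{lem}\label{l:torus}
There is an $r\geq1$ such that, for every walk $\omega$ and every $Q=q^{rm}$ with $m\geq1$,
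\[
|V_\omega(\mathbb F_Q)|=d(\Lambda_\omega)\,(Q-1)^{|\omega|+2g\dim T-\rk\Phi}.
\]
\end{lem}

\begin{proof}
For a sublattice $M\subseteq\Lambda$, let $W_M:=\{w\in W\mid(w-1)\Lambda\subseteq M\}$. This is a subgroup, being the stabiliser of the projection $\Lambda\to\Lambda/M$. It contains $s_\beta$ whenever $\check\beta\in M$.

Suppose first that $\Lambda_\omega$ has infinite index in $\bZ\check\Phi$. Choose a non-zero $\lambda\in\bZ\check\Phi$ orthogonal to $\Lambda_\omega$ for a rational $W$-invariant inner product. Then $\lambda$ is fixed by $W_{\Lambda_\omega}$, hence by the $x_i$, the $y_i$ and the $s_{\beta_j}$ with $j\in J$. So the centraliser $L\neq G$ of $\lambda(\Gm)$ contains $T$ and all $a_i,b_i$, and $[L,L]$ contains $\dot s_J(\xi)$. A solution of \eqref{eq:V} would contradict $(*)$. Thus both sides of the asserted formula vanish.

Suppose now that the index is finite. Write $a_i=h_i\dot x_i$ and $b_i=h_i'\dot y_i$, so that the unknowns range over the split torus $\Gm^J\times T^{2g}$. Moving them to the left turns \eqref{eq:V} into an equation
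\[
\phi(\xi,h,h')=\sigma,
\]
where $\phi\colon\Gm^J\times T^{2g}\to T$ is a homomorphism. By \eqref{eq:closed} and Assumption~\ref{a:main}, the constant $\sigma$ lies in the torus $T':=T\cap[G,G]$, whose cocharacter lattice is $\Lambda':=\Lambda\cap\bQ\check\Phi$.

We claim that the image of $\phi$ on cocharacters is $\Lambda_\omega$. Taken alone, a factor $\dot s_\beta(\xi)$ contributes $\bZ\check\beta$. For a commutator, put $y'=xyx^{-1}$ and $x'=y'x^{-1}(y')^{-1}$. Then
\[
[h\dot x,h'\dot y]=h\,y'(h)^{-1}\cdot x(h')\,(x'x)(h')^{-1}\cdot[\dot x,\dot y],
\]
which contributes $(y'-1)\Lambda+(x'-1)\Lambda$. This equals $(x-1)\Lambda+(y-1)\Lambda$, since each is the smallest $M$ for which $W_M$ contains $\langle x',y'\rangle=\langle x,y\rangle$. In both cases, the image of the factor in $W$ lies in $W_M$ for any $M$ containing its contribution. Within the product, the contribution $M'$ of a factor is twisted by the image $w\in W$ of the preceding factors. If $M$ is the sum of their contributions, then $w\in W_M$, so $M+wM'=M+M'$. The claim follows by induction.

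By the Smith normal form, there are coordinates on $\Gm^J\times T^{2g}$ and on $T'$, defined over $\Fq$, in which the equation reads
\[
\eta_i^{d_i}=\sigma_i\quad(1\leq i\leq\rk\Phi),\qquad\text{with }\prod_id_i=[\Lambda':\Lambda_\omega].
\]
The other coordinates are free. Since $\Lambda'/\Lambda_\omega$ is the torsion subgroup of $\Lambda/\Lambda_\omega$, this system has exactly $d(\Lambda_\omega)$ solutions in $(k^\times)^{\rk\Phi}$. Choose $r$ so that, for each of the finitely many walks, all these solutions are defined over $\mathbb F_{q^r}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(a)}
We have $\epsilon=2g\dim T-2\rk\Phi$ and $z=t^{-1/2}(t-1)$. So Proposition~\ref{p:count} and Lemma~\ref{l:torus} give $|X(\mathbb F_{q^{rm}})|=f_X(q^{rm})$ for all $m\geq1$.

Each $|\omega|$ is even, so $f_X$ is an element of $\bZ[t]$ divided by a monic polynomial $t^a(t-1)^b$. Division with remainder writes $f_X=f_1+f_2$, where $f_1\in\bZ[t]$ and $f_2$ is a rational function tending to $0$ at infinity. The values $f_2(q^{rm})$ are integers, so they vanish for large $m$. Hence $f_2=0$. \qed

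\section{The endoscopic formula}\label{s:endo}

In this section $Z$ is connected. Say that a walk $\omega=(\uw,J)$ is \emph{supported on} $\Psi\in\cE$, and write $\omega\prec\Psi$, if all $x_i,y_i$ lie in $W(\Psi)$ and $\beta_j\in\Psi$ for all $j\in J$. We regroup \eqref{eq:walkFormula} according to this relation.

\subsection{The weight of a walk}

\begin{lem}\label{l:nu}
For every walk $\omega$, we have $d(\Lambda_\omega)=\sum_{\Psi\in\cE,\ \omega\prec\Psi}\nu(\Psi)$.
\end{lem}

\begin{proof}
We first recall Steinberg's argument that the stabiliser of $\theta\in\check T$ in $W$ is $W(\Phi_\theta)$. One inclusion is clear. Let $\Lambda^*$ be the character lattice, identify $k^\times$ with $\bZ_{(p)}/\bZ$, and lift $\theta$ to $\eta\in\Lambda^*\otimes\bZ_{(p)}$. If $w$ fixes $\theta$, then $w\eta-\eta\in\Lambda^*\cap\bZ_{(p)}\Phi$. This intersection is $\bZ\Phi$, because connectedness of $Z$ means that $\Lambda^*/\bZ\Phi$ has no torsion prime to $p$. So $w$ is the linear part of an element of the affine Weyl group $\bZ\Phi\rtimes W$ fixing $\eta$. Such an element is a product of reflections fixing $\eta$ \cite[V, \S3.3]{Bourbaki}. Their linear parts are reflections $s_\alpha$ with $\langle\eta,\check\alpha\rangle\in\bZ$, that is, with $\alpha\in\Phi_\theta$.

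Consequently, $\theta$ is trivial on $\Lambda_\omega$ if and only if $\omega\prec\Phi_\theta$. For a sublattice $M\subseteq\bZ\check\Phi$, let $h_M(m)$ be the number of $\theta\in\check T$ which are trivial on $M$ and satisfy $\theta^m=1$. Sorting these $\theta$ by $\Phi_\theta$ and applying M\"obius inversion gives
\[
h_{\Lambda_\omega}(m)=\sum_{\Psi:\,\omega\prec\Psi}\#\{\theta\mid\theta^m=1,\ \Phi_\theta=\Psi\}
=\sum_{\Psi:\,\omega\prec\Psi}\ \sum_{\Psi'\supseteq\Psi}\mu(\Psi,\Psi')\,h_{\bZ\check\Psi'}(m).
\]
For $m$ prime to $p$ and sufficiently divisible, $h_M(m)$ is a monomial in $m$ of degree $\rk(\Lambda/M)$, and its coefficient of $m^{\dim Z}$ is $d(M)$. Comparing these coefficients proves the lemma.
\end{proof}

\subsection{Walks supported on a subsystem}\label{s:supported}
The projection onto a reflection subgroup used below is standard; see for instance \cite{Dyer}. The final trace computation appears in \cite{FTT}.

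\begin{lem}\label{l:supported}
For every $\Psi\in\cE$,
\[
\sum_{\omega\prec\Psi}z^{|\omega|}=[W:W(\Psi)]^{n-1}\sum_{\rho\in\Irr W(\Psi)}\dim(\rho)^n\,\gamma_\rho^{\,\kappa}.
\]
\end{lem}

\begin{proof}
Give $\Psi$ the positive roots $\Psi\cap\Phi^+$. Each chamber $w\in W$ lies in a unique chamber $\pi(w)\in W(\Psi)$ of $\Psi$. We have $\pi(1)=1$ and $\pi(xw)=x\pi(w)$ for $x\in W(\Psi)$, so every fibre of $\pi$ has $[W:W(\Psi)]$ elements. Applying $\pi$ to a gallery and deleting repetitions gives a gallery of $\Psi$, whose roots are those $\beta_j$ which lie in $\Psi$. Reduced segments stay reduced, since they cross no wall twice.

Fix $\uw$ with all $x_i,y_i\in W(\Psi)$. Each partial product of \eqref{eq:word} has the form $x$ or $xw_i$ with $x\in W(\Psi)$. So the projected gallery is a concatenation of reduced words for the sequence \eqref{eq:word} with $w_i$ replaced by $\pi(w_i)$. Conditions \eqref{eq:dist} and \eqref{eq:closed} involve only the $x_i,y_i$ and the roots at the folds, so the projection does not affect them. Thus \eqref{eq:Hecke}, applied in $\cH_\Psi$, gives
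\[
\sum_{J:\,(\uw,J)\prec\Psi}z^{|J|}=\tau\Big(\prod_{i=1}^gH_{x_i}H_{y_i}H_{x_i^{-1}}H_{y_i^{-1}}\prod_{i=1}^{n-1}H_{\pi(w_i)}H_{\pi(w_i)^{-1}}\Big).
\]
Summing over $\uw$, we get $[W:W(\Psi)]^{n-1}\,\tau(\Theta^g\,\Omega^{n-1})$, where
\[
\Theta:=\sum_{x,y\in W(\Psi)}H_xH_yH_{x^{-1}}H_{y^{-1}},\qquad\Omega:=\sum_{w\in W(\Psi)}H_wH_{w^{-1}}.
\]

The bases $(H_w)$ and $(H_{w^{-1}})$ are dual for $\tau$, and any other pair of dual bases gives the same $\Theta$ and $\Omega$. In the factor $\rho$, take the matrix units $E_{ij}$ and their duals $\gamma_\rho E_{ji}$. The components of $\Theta$ and $\Omega$ in this factor are then the scalars
\[
\gamma_\rho^2\sum_{i,j,i',j'}E_{ij}E_{i'j'}E_{ji}E_{j'i'}=\gamma_\rho^2,\qquad
\gamma_\rho\sum_{i,j}E_{ij}E_{ji}=\gamma_\rho\dim(\rho).
\]
As $\tau$ takes the value $\dim(\rho)/\gamma_\rho$ on the identity of the factor, the lemma follows.
\end{proof}

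\subsection{Proof of Theorem \ref{t:main}(b)}
Substitute Lemma~\ref{l:nu} in \eqref{eq:walkFormula}, exchange the two sums, and apply Lemma~\ref{l:supported}:
\[
f_X(t)=t^{\kappa|\Phi^+|}(t-1)^\epsilon\sum_{\Psi\in\cE}\nu(\Psi)\,[W:W(\Psi)]^{n-1}\sum_\rho\dim(\rho)^n\,\gamma_\rho^{\,\kappa}.
\]
Since $m_{\Psi,\rho}=t^{|\Phi^+|}(t-1)^{\dim T}\gamma_\rho$ and $\epsilon=(\kappa-n)\dim T+2\dim Z$, this is \eqref{eq:endoFormula}. \qed

\section{Implications for the counting polynomial}\label{s:implications}

We prove Corollary~\ref{c:main}. The centre is again arbitrary.

\subsection{Palindromic property and the value at $1$}
Rewrite \eqref{eq:walkFormula} as
\begin{equation}\label{eq:z}
t^{-\delta/2}f_X(t)=\sum_\omega d(\Lambda_\omega)\,z^{|\omega|+\epsilon}.
\end{equation}
All exponents are even, and $z^2=t-2+t^{-1}$. No negative power of $z$ has a non-zero coefficient, because $f_X$ has no pole at $1$. This proves (a). Setting $t=1$ proves (c).

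\subsection{The leading term}
Consider a walk whose gallery has length $l$. Its first fold $j$ satisfies $s_{\alpha_1}\cdots s_{\alpha_{j-1}}(\alpha_j)<0$. By \eqref{eq:closed}, its last fold $j$ satisfies $s_{\alpha_l}\cdots s_{\alpha_{j+1}}(\alpha_j)<0$. So no fold lies in the first or the last of the $2\kappa+2$ reduced words in \eqref{eq:word}, and $|\omega|\leq2\kappa|\Phi^+|$.

As $\kappa\geq1$, equality forces every entry of $\uw$ to be the longest element and every letter of the $2\kappa$ middle words to be a fold. This does define a walk, since the longest element makes all simple roots negative. Its folds meet every wall, so $\Lambda_\omega=\bZ\check\Phi$. Finally, $d(\bZ\check\Phi)=|\pi_0(Z(\check G))|$, which proves (b). \qed

\section{Examples}

\subsection{Semisimple rank one and $(g,n)=(1,1)$}
Here $W=\{1,s\}$ and there are five walks. The pair $(x,y)=(1,1)$ gives one with $\Lambda_\omega=0$. The other three pairs each give a walk with no folds and $\Lambda_\omega=(s-1)\Lambda$. The last walk has $(x,y)=(s,s)$, $J=\{2,3\}$ and $\Lambda_\omega=\bZ\check\alpha$. For odd $p$ we find:
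\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|cc|c|}
\hline
$G$&$d((s-1)\Lambda)$&$d(\bZ\check\alpha)$&$f_X(t)$\\
\hline
$\GL_2$&$1$&$1$&$(t-1)^2(t^2+t+1)$\\
$\PGL_2$&$2$&$2$&$2(t^2+t+1)$\\
$\SL_2$&$2$&$1$&$t^2+4t+1$\\
\hline
\end{tabular}
\end{center}

\subsection{The value $f_X(1)$ when $(G,g)=(\SO_5,1)$}
If $g=1$ and $G$ is semisimple, then $\epsilon=0$, and only walks without folds survive in \eqref{eq:z} at $t=1$. Thus
\[
f_X(1)=|W|^{n-1}\sum_{x,y\in W,\ xy=yx}d\big((x-1)\Lambda+(y-1)\Lambda\big).
\]
For $\SO_5$ with $p$ odd, $W$ is the group of signed permutations of $\Lambda=\bZ^2$. Four abelian subgroups fix no non-zero vector: $\{\pm1\}$, the cyclic group of order $4$, the group of sign changes, and the other Klein four-group. They have $3$, $12$, $6$, $6$ generating pairs, with weights $4$, $2$, $4$, $2$ respectively. Hence $f_X(1)=72\cdot8^{n-1}$, in agreement with the Euler characteristic computed in \cite[\S7.2]{GKNW}.

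\end{document}
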